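\documentclass[12pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\Ell}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Galois theory of the caustics of Poncelet polygons}
\author{Claude}
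\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The caustics of $n$-periodic billiard trajectories in the ellipse $\mathsf{x}^2/a+\mathsf{y}^2/b=1$ are roots of Cayley's polynomial, whose degree is about $n^2/4$. We study these polynomials for a fixed ellipse and unbounded period. For a set of rational ratios $a/b$ of density one, and for explicit infinite families of ratios, we prove that Cayley's polynomials of all odd prime periods are simultaneously irreducible over $\Q$. For such an ellipse, all caustics of a given prime period are Galois conjugate, whatever their winding numbers. For every ellipse with rational $a$, $b$ and $a\ne2b$, we prove that only finitely many periodic caustics, of all periods together, can be expressed by radicals, and that each caustic of period $n$ has degree $n^{2-o(1)}$. The proofs combine the product formula for N\'eron functions, the ramification at primes where the confocal family degenerates, and a large sieve inequality. They apply equally to the torsion values of sections of Legendre's family with constant abscissa.
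\end{abstract}

MSC2020: 14H70, 11G05 (11R09, 12E25, 37C83)

Key words: Poncelet polygons, elliptical billiards, Cayley conditions, caustics, Hilbert irreducibility, solvability by radicals, N\'eron functions, large sieve.

\tableofcontents

\section{Introduction}

Cayley's criterion \cite{Cayley} turns the search for periodic billiard trajectories in an ellipse
$$
\Ell\ :\ \frac{\mathsf{x}^2}{a}+\frac{\mathsf{y}^2}{b}=1,\qquad a>b>0,
$$
into a sequence of polynomial equations for the parameter of the caustic. Dragovi\'c and Radnovi\'c \cite{DR} connected these equations with the extremal polynomials of Zolotarev and Akhiezer, and worked them out for the periods $3$, $4$, $5$, $6$. For the periods $3$, $4$, $6$ they expressed all caustics by radicals, while the period $5$ gave an equation of degree six. They also observed unexpected factorizations of the discriminants. The real roots are now well understood, even in higher dimensions \cite{DRell}, and the complex roots were studied by Fierobe \cite{Fierobe}.

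Here we ask how such a catalog continues for a fixed table. Do the equations factor? Can they be solved by radicals? For a circle the parameters of the caustics are $a\sin^2(\pi k/n)$, and both questions are answered by Gauss's theory of cyclotomy. For ellipses we obtain the following answers.
\begin{itemize}
\item For almost all rational ratios $a/b$, Cayley's polynomial of period $n$, of degree $(n^2-1)/4$, is irreducible over $\Q$ for \emph{every} odd prime $n$ (Theorem \ref{th:almost-all}).
\item The same holds for explicit ellipses, for example when $a$ is a sufficiently large prime and $b$ is any positive integer smaller than $a$ (Theorem \ref{th:large-prime}).
\item For every ellipse with rational $a$, $b$ and $a\neq2b$, only finitely many periodic caustics can be expressed by radicals, and every caustic of period $n$ has degree $n^{2-o(1)}$ (Theorem \ref{th:radicals}). The exponent $2$ is optimal, and the theorem extends to number fields.
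\end{itemize}

Periodic caustics are the torsion values of a section of Legendre's family of elliptic curves. These numbers are central in the work of Masser and Zannier on unlikely intersections \cite{MZ}, which Corvaja and Zannier applied to elliptical billiards \cite{CZ}. They have bounded height \cite{SilSpec}, their Galois orbits are equidistributed \cite{DWY}, and Stoll \cite{Stoll} described them $2$-adically. The general lower bound for their degrees, which comes from David's theorem \cite{David}, has the order $n/\log n$, roughly the square root of their number.

For a single period, Hilbert's irreducibility theorem reduces the first question to the generic ellipse. It says nothing about infinitely many periods at once. Duke \cite{Duke} proved a simultaneous statement for the division fields of almost all elliptic curves, using their Galois representations. That tool is not available here, because the unknown in Cayley's equation is the modulus of the curve, and not a point on it.

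Our method has several ancestors. Summing N\'eron functions over the multiples of a torsion point is due to Hindry and Silverman \cite{HS}, and we use Elkies's smoothing at the complex places \cite[Ch.~VI, \S5]{Lang}. The principle that a factor of a specialized polynomial must be spread proportionally among the poles goes back to Runge and Sprind\v{z}uk, see Bombieri \cite{Bombieri}. On modular curves it is implemented by modular units, see \cite{KL,BP}. Estimated pointwise, the error in this principle grows like $\log n$, so for a fixed ellipse it eventually exceeds the main term. The new ingredient is a large sieve inequality, which shows that the error is bounded in mean square, uniformly in $n$ and in the table. As a result, a factor of Cayley's polynomial produces divisors of prescribed size of the integers $a$, $b$, $a-b$. Typical integers have no such divisors.

The irreducibility theorems cover prime periods only, and we do not determine the Galois groups. Remark \ref{rem:open} lists what is left open.

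\subsubsection*{Organization of this paper}
Section \ref{sec:periodic} introduces Cayley's polynomials and recalls the facts on elliptic curves that we need. Section \ref{sec:local} locates the caustics at a prime where the confocal family degenerates. Degrees and solvability by radicals are treated in Section \ref{sec:radicals}. Section \ref{sec:complex} contains the estimates at the complex place, which are used in Section \ref{sec:irreducible} to prove irreducibility. Section \ref{sec:examples} compares the results with the formulas for small periods.

\section{Periodic caustics and Cayley's polynomials}\label{sec:periodic}

We write $\e(x)=\exp(2\pi\sqrt{-1}\,x)$, and $\|x\|$ for the distance from a real number $x$ to $\Z$. The letters $c$, $C$ denote positive constants that may change from line to line. Their dependence is specified in each section.

\subsection{Confocal caustics and Legendre's family}

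The conics confocal with $\Ell$ are $\mathsf{x}^2/(a-\mu)+\mathsf{y}^2/(b-\mu)=1$. On the curve
$$
y^2=(a-x)(b-x)(\mu-x),
$$
let $Q_0$ and $Q_\mu$ be points over $x=0$ and $x=\mu$. The trajectories with caustic $\mu$ close after $n$ reflections exactly when $n(Q_0-Q_\mu)\sim0$, see \cite[Theorem 2.2]{DR}.

\begin{definition}
Let $n\ge3$. A complex number $\mu\notin\{a,b\}$ is a \emph{caustic of period $n$} if the class of $Q_0-Q_\mu$ has order exactly $n$.
\end{definition}

The substitution $x\mapsto a-(a-b)x$ and a rescaling of $y$ bring the curve to Legendre's form
$$
E_\lambda\ :\ y^2=x(x-1)(x-\lambda),\qquad \lambda=\frac{a-\mu}{a-b}.
$$
Then $Q_0$ becomes a point $P$ with abscissa $\alpha=a/(a-b)$. We denote the points of order two by $T_0$, $T_1$, $T_\lambda$, according to their abscissas, and put
$$
R=P+T_\lambda,\qquad Z_n(\alpha)=\{\lambda\ne0,1 : R\text{ has order }n\text{ on }E_\lambda\}.
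$$
The choice of the sign of $P$ will never matter. The caustics of period $n$ correspond bijectively to $Z_n(\alpha)$.

A M\"obius transformation $\sigma$ that permutes $0$, $1$, $\infty$ lifts to an isomorphism of curves $E_\lambda\to E_{\sigma\lambda}$. It takes $T_\lambda$ to $T_{\sigma\lambda}$, and $P$ to a point over $\sigma\alpha$. Hence $Z_n(\sigma\alpha)=\sigma Z_n(\alpha)$, and this bijection respects Galois orbits. We may therefore take for $\alpha$ any of the six numbers
\begin{equation}\label{eq:six}
\frac{a}{a-b},\quad \frac ab,\quad \frac ba,\quad \frac{b}{b-a},\quad \frac{a-b}{a},\quad \frac{b-a}{b}.
\end{equation}

\subsection{Cayley's polynomials}

For $n=2m+1$, \emph{Cayley's polynomial} is
$$
\Cay_n(s)=\det\big(c_{i+j}(s)\big)_{1\le i,j\le m},
\qquad\text{where}\quad
\sqrt{\frac{(1-x/a)(1-x/b)}{1-sx}}=\sum_{k\ge0}c_k(s)x^k .
$$

\begin{lemma}\label{lem:cayley}
There are at most $n^2/4$ caustics of period $n$. If $n=2m+1$ is prime, then $\Cay_n$ has degree $m(m+1)$, and its roots are exactly the reciprocals of the caustics of period $n$.
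\end{lemma}

\begin{proof}
Let $n=2m+1$. Each $c_k$ is a form of degree $k$ in $1/a$, $1/b$, $s$ with rational coefficients, so $\Cay_n$ is a form of degree $m(m+1)$. The coefficient of $s^{m(m+1)}$ is the same determinant for the series $(1-x)^{-1/2}$. It is positive, since the coefficients of that series are the moments of the arcsine measure.

For $0\le t_1<t_2$ and $k\ge0$, the coefficient of $x^{k+2}$ in $\sqrt{(1-t_1x)(1-t_2x)}$ is
$$
-\frac1\pi\int_{t_1}^{t_2}t^k\sqrt{(t-t_1)(t_2-t)}\,dt .
$$
Thus the matrix $(c_{i+j})$ is negative definite at $s=0$, $1/a$, $1/b$, and these values are not roots. For any other $s=1/\mu$, the equation $\Cay_n(s)=0$ is equivalent to $n(Q_0-Q_\mu)\sim0$ by \cite[Theorem 2.3]{DR}, whose proof is valid for complex $\mu$. The class of $Q_0-Q_\mu$ is non-zero, so its order is $n$ if $n$ is prime.

For $n=2m$, the same theorem gives a Hankel determinant of order $m-1$, built from the series $\sqrt{(1-x/a)(1-x/b)(1-sx)}$. It is a form of degree $m^2-1$. Its leading coefficient in $s$ is non-zero by the moment formula with $t_1=0$, $t_2=1$.
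\end{proof}

\subsection{Uniformization and N\'eron functions}\label{sec:neron}

For a prime $p$, let $\C_p$ be the completed algebraic closure of $\Q_p$, with $|p|=1/p$, and let $\C_\infty=\C$. For $q\in\C_p$ with $0<|q|<1$, define
\begin{equation}\label{eq:xi}
\xi(u)=\frac{-4u}{(1-u)^2}\prod_{i\ge1}
\frac{(1+q^{2i})^4}{(1+q^{2i-1})^4}\cdot
\frac{(1-q^{2i-1}u)^2(1-q^{2i-1}/u)^2}{(1-q^{2i}u)^2(1-q^{2i}/u)^2}.
\end{equation}
This is an even function on the elliptic curve $\C_p^*/q^{2\Z}$, with a double pole at $1$ and a double zero at $q$. It satisfies $\xi(-1)=1$, and
$$
\lambda:=\xi(-q)=16q\prod_{i\ge1}\frac{(1+q^{2i})^8}{(1+q^{2i-1})^8}.
$$
So $\xi$ is the abscissa for an isomorphism $\C_p^*/q^{2\Z}\cong E_\lambda$, under which
\begin{equation}\label{eq:labels}
T_1=-1,\qquad T_0=q,\qquad T_\lambda=-q .
\end{equation}

For finite $p$, every $\lambda$ with $0<|\lambda|<|16|$ arises in this way, and $|\lambda|=|16q|$. The $j$-invariant of $E_\lambda$ is non-integral exactly when one of $\lambda$, $1-\lambda$, $1/\lambda$ has absolute value less than $|16|$. The last two cases reduce to the first by $x\mapsto1-x$ and $x\mapsto x/\lambda$, and in them $u=-1$ represents $T_0$ and $T_\lambda$ respectively.

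An elliptic curve $E$ over $\C_p$ has a \emph{N\'eron function} $\Lambda:E(\C_p)\setminus\{O\}\to\R$, which is even and invariant under isomorphisms. We use the following facts from \cite[Ch.~VI, \S\S2--4]{SilAdv} and \cite[Ch.~IV, \S\S3, 6]{SilAEC}. Let $\B(r)$ be the $1$-periodic function equal to $r^2-r+1/6$ on $[0,1]$.

\begin{itemize}
\item[(N1)] If $E$ and a torsion point $X\ne O$ are defined over a number field $L$, then
$$
\sum_{p\le\infty}\ \sum_{\sigma:L\to\C_p}\Lambda(X^\sigma)=0.
$$
\item[(N2)] Let $E=\C_p^*/q^{2\Z}$, and let $X$ be represented by $u$ with $|u|=|q|^{2r}$, $0\le r<1$. We write $r=r(X)$. Then $\Lambda(X)=\B(r)\log|1/q|+\rho(X)$, where
$$
\rho(X)=-\log|1-u|-\sum_{i\ge1}\log\big|(1-q^{2i}u)(1-q^{2i}/u)\big| .
$$
For finite $p$ this covers all curves with $|j(E)|>1$, and then $|j(E)|=|q|^{-2}$. For finite $p$ and $|j(E)|\le1$, we put $\rho=\Lambda$.
\item[(N3)] For finite $p$ we have $\rho\ge0$, and $\rho(X)>0$ exactly when $X$ lies in the kernel of reduction of a semistable Weierstrass model. In that case $\rho(X)=\frac12\log|x(X)|$, and $\rho(\nu X)=\rho(X)$ for $p\nmid\nu$. A torsion point $X\neq O$ of this kernel has order $p^s$ for some $s\ge1$, and $\rho(X)\le(\log p)/(p^s-p^{s-1})$.
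\end{itemize}

At the complex place we always take $q=\pm\e(\tau/2)$ and $u=\e(z)$, with $\tau$ in the fundamental domain
$$
\mathcal F=\{\tau:\ \im\tau>0,\ |\re\tau|\le1/2,\ |\tau|\ge1\}.
$$
We write $y=\im\tau$, so that $\log|1/q|=\pi y$ and $y\ge\sqrt3/2$.

\section{Caustics at a degenerate prime}\label{sec:local}

In this section $p$ is finite and $Z_n(\alpha)$ is regarded as a subset of $\C_p$. Suppose that $\lambda\in Z_n(\alpha)$ satisfies $|\lambda|<|16|$. Its \emph{index} is the integer $k$ defined by
$$
\|r(R)\|=\frac kn,\qquad 0\le k\le\frac n2 .
$$
Throughout the paper we write $\kappa=n-2k$.

\begin{lemma}\label{lem:tate}
Let $\lambda\in Z_n(\alpha)$ have $|\lambda|<|16|$ and index $k$.
\begin{itemize}
\item[(a)] If $0<k<n/2$, then $|\alpha|=|4|\,|q|^{\kappa/n}$. If $k=n/2$, then $|\alpha|\ge|4|$. If $k=0$, then $|\alpha|\le|4q|$, with equality when $n$ is odd.
\item[(b)] If $n$ is an odd prime and $k\ge1$, there are at most $\kappa$ such $\lambda$ of index $k$.
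\end{itemize}
\end{lemma}

\begin{proof}
Choose the sign of $R$ so that it is represented by $u_R$ with $u_R^n=q^{2k}$. By \eqref{eq:labels}, we have $\alpha=\xi(u)$ for $u=-q/u_R$, and $|u|=|q|^{\kappa/n}$. For $|q|\le|u|\le1$, formula \eqref{eq:xi} gives
$$
|\xi(u)|=|4u|\,|1-q/u|^2\,|1-u|^{-2}.
$$
This implies (a). For the case of equality, note that $1+u_R$ is a unit when $u_R$ is a root of unity of odd order $n>1$.

In (b), the integers $2k$ and $n$ are coprime, so there is $z$ with $z^n=q$ and $z^{2k}=u_R$. Then $u=-z^\kappa$ and $q/u=-z^{2k}$. The equation $\xi(u)=\alpha$ takes the form
$$
z^\kappa\big(1+zf(z)\big)=\alpha/4,
$$
where $f\in\Z[[z]]$ depends only on $n$ and $k$. By the Weierstrass preparation theorem it has at most $\kappa$ solutions with $|z|<1$. Each solution determines $q$, and hence $\lambda$.
\end{proof}

\begin{lemma}\label{lem:all-degenerate}
Let $p$ be odd and $|\alpha|<1$. If $n$ is odd, or larger than a constant depending on $p$ and $|\alpha|$, then every $\lambda\in Z_n(\alpha)$ satisfies $|\lambda|<|\alpha|^{1/2}$.
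\end{lemma}

\begin{proof}
Suppose that $|\lambda|\ge|\alpha|^{1/2}$. The point $X=R+T_1=P+T_0$ has abscissa $\lambda/\alpha$. If $|\lambda|\le1$, Legendre's model is semistable. If $|\lambda|>1$, we obtain a semistable model by the substitution $x\mapsto x/\lambda$, after which $X$ has abscissa $1/\alpha$. In both cases $X$ lies in the kernel of reduction, and $\rho(X)\ge\frac14\log|1/\alpha|$. By (N3), its order $p^s$ is odd and bounded in terms of $p$ and $|\alpha|$. Therefore $n=2p^s$ is even and bounded.
\end{proof}

\section{Degrees of caustics and solvability by radicals}\label{sec:radicals}

\subsection{A positivity inequality}

We first show that the conjugates of a torsion point cannot gather at one position on the degenerate fibres. Here $h$ is the absolute logarithmic height.

\begin{proposition}\label{prop:positivity}
Let $E$ be an elliptic curve with invariant $j$ over a number field $L$, let $R\in E(L)$ have order $n\ge2$, and let $k$ be an integer with $0\le k\le n/2$. Consider all embeddings $\sigma:L\to\C_p$, with $p$ finite, such that $|j^\sigma|>1$ and $\|r(R^\sigma)\|=k/n$. Their sum satisfies
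$$
\frac1{[L:\Q]}\sum_\sigma\log|j^\sigma|\le C\,\frac{h(j)+\log n}{n},
$$
where $C$ is absolute.
\end{proposition}

\begin{proof}
Put $\omega_\nu=1+\cos(2\pi\nu k/n)\ge0$. For $x\in\frac1n\Z$, the sum $\sum_{\nu=0}^{n-1}\omega_\nu\e(\nu x)$ is non-negative, and it is at least $n/2$ if $\|x\|=k/n$. By (N1),
\begin{equation}\label{eq:weighted}
\sum_{p\le\infty}\ \sum_{\sigma:L\to\C_p}\ \sum_{\nu=1}^{n-1}\omega_\nu\Lambda(\nu R^\sigma)=0 .
\end{equation}
We bound the inner sums from below.

For finite $p$ we discard $\rho\ge0$, so the embeddings with $|j^\sigma|\le1$ can be ignored. For the others we use $\B(r)=\sum_{i\ne0}\e(ir)/(2\pi^2i^2)$, and we add and subtract the term $\nu=0$. The inner sum is then at least $-\frac16\log|j^\sigma|$. If $\|r(R^\sigma)\|=k/n$, the terms $i=\pm1$ add at least $\frac{n}{4\pi^2}\log|j^\sigma|$ to this bound.

At a complex place, $\Lambda$ has the Fourier series
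$$
\Lambda(r\tau+s)=\sum_{(i,l)\ne(0,0)}\gamma_{il}\,\e(ir+ls),\qquad \gamma_{il}=\frac{y}{2\pi|i-l\tau|^2}.
$$
Following Elkies, let $\Lambda_t$ be the series with coefficients $\gamma_{il}\exp(-t/\gamma_{il})$. Then $1-\partial_t\Lambda_t$ is a heat kernel on the torus, hence positive, and so $\Lambda\ge\Lambda_t-t$. Take $t=1/n$. Since $\Lambda_t$ has positive coefficients,
$$
\sum_{\nu=1}^{n-1}\omega_\nu\Lambda(\nu R^\sigma)
\ge\sum_{\nu=0}^{n-1}\omega_\nu\Lambda_t(\nu R^\sigma)-2\Lambda_t(0)-2
\ge-2\Lambda_t(0)-2 .
$$
The terms of $\Lambda_t(0)$ with $l=0$ sum to at most $\pi y/6$. Those with a given $l\neq0$ sum to at most $C|l|^{-1}\exp(-l^2/n)$. Hence $\Lambda_t(0)\le C(y+\log n)\le C(\log^+|j^\sigma|+\log n)$. Inserting these bounds in \eqref{eq:weighted} proves the claim.
\end{proof}

\subsection{The catalog by radicals is finite}

Let $d(n)$ be the number of divisors of $n$.

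\begin{theorem}\label{th:radicals}
Let $a>b>0$ be algebraic, and $K=\Q(a,b)$. Suppose that at some finite place of $K$, not lying over $2$, the absolute values of $a$, $b$, $a-b$ are not all equal. For rational $a$, $b$ this holds unless $a=2b$. Then:
\begin{itemize}
\item[(a)] there is $c=c(a,b)>0$ such that every caustic $\mu$ of period $n$ satisfies
$$
\frac{c\,n^2}{d(n)\log^2n}\le[K(\mu):K]\le\frac{n^2}4,
$$
and for prime $n$ the lower bound can be replaced by $c\,n^2/\log n$;
\item[(b)] only finitely many periodic caustics can be expressed by radicals over $K$.
\end{itemize}
\end{theorem}

\begin{proof}
If $a$, $b$ are coprime integers and none of $a$, $b$, $a-b$ has an odd prime factor, then $(a,b)=(2,1)$. This explains the condition in the rational case.

In the rest of the proof, constants depend on $a$ and $b$. By Lemma \ref{lem:cayley} we may assume that $n$ is large, and the upper bound in (a) holds. Embed $K$ in $\C_p$ by the given place, and let $v$ be the valuation of $\C_p$ normalized by $v(K^*)=\Z$. Choose $\alpha$ from \eqref{eq:six} with $e=v(\alpha)>0$. Let $F\subset Z_n(\alpha)$ be a Galois orbit over $K$, let $D=|F|$, and let $G$ be the Galois group acting faithfully on $F$.

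By Lemma \ref{lem:all-degenerate}, all $\lambda\in F$ have $v(\lambda)>e/2$. By Lemma \ref{lem:tate}(a), the index $n/2$ does not occur, and
\begin{equation}\label{eq:valuation}
v(\lambda)=\frac{en}{\kappa}\qquad\text{if $\lambda$ has index $k\ge1$.}
\end{equation}
Elements of index $0$ have $v(\lambda)\le e$.

The section $R$ of Legendre's family is not torsion, because each $Z_n(\alpha)$ is finite. So its torsion values have bounded height, by Silverman's specialization theorem \cite{SilSpec}. Apply Proposition \ref{prop:positivity} to a field of definition of $\lambda$ and $P$ that contains $K$, keeping only the embeddings that extend our embedding of $K$. Since $|j|=|\lambda|^{-2}$ for them, we get, for every $k$,
\begin{equation}\label{eq:spread}
\sum_{\lambda\in F\text{ of index }k}v(\lambda)\le C\,\frac{D\log n}{n}.
\end{equation}
Each summand exceeds $e/2$, and $F$ has $D$ elements. Therefore the set
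$$
\mathcal K=\{n-2k:\ k\ge1\text{ is the index of an element of }F\}\subset[1,n]
$$
has at least $c_1n/\log n$ elements, for some $c_1>0$.

Let $\kappa\in\mathcal K$. By \eqref{eq:valuation}, the corresponding $\lambda$ generates an extension of $K_v$ whose ramification index is divisible by $\kappa'=\kappa/\gcd(\kappa,en)$. This has two consequences.

First, at least $\kappa'$ elements of $F$ have the same valuation as $\lambda$, and so the same index. The left side of \eqref{eq:spread} is thus at least $en/\gcd(\kappa,en)\ge n/\gcd(\kappa,n)$, and
$$
D\ge\frac{c\,n^2}{\gcd(\kappa,n)\log n}.
$$
For prime $n$ the greatest common divisor is $1$. In general, at most $nd(n)/X$ integers $\kappa\le n$ have $\gcd(\kappa,n)>X$. Taking $X=2d(n)(\log n)/c_1$, we find $\kappa\in\mathcal K$ with $\gcd(\kappa,n)\le X$. This proves (a).

Second, $\kappa'$ divides $|G|$. So all prime factors of the elements of $\mathcal K$ belong to the set $\mathcal P$ of prime factors of $en|G|$.

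Suppose that $G$ is solvable. Being transitive, it embeds in an iterated wreath product of solvable primitive groups $G_i$, whose degrees $D_i$ have product $D$. Each $G_i$ is a group of affine maps of a vector space with $D_i$ elements, so $\log_2|G_i|\le2(\log_2D_i)^2$. Hence $|G|$ has at most $2(\log_2D)^2$ distinct prime factors, and $|\mathcal P|\le C\log^2n$. By Rankin's bound,
$$
|\mathcal K|\le n^{3/4}\prod_{\ell\in\mathcal P}\big(1-\ell^{-3/4}\big)^{-1}
\le n^{3/4}\exp\big(C|\mathcal P|^{1/4}\big)\le n^{3/4}\exp\big(C\sqrt{\log n}\big).
$$
For large $n$ this contradicts $|\mathcal K|\ge c_1n/\log n$. Thus $G$ is solvable for only finitely many periods, which proves (b).
\end{proof}

\section{Caustics at the complex place}\label{sec:complex}

From now on, $n=2m+1$ is an odd prime. We fix $\theta>0$ and assume that $|\alpha|\ge\theta$ at the complex place. In this section and in Section \ref{sec:divisors}, \emph{all constants depend only on $\theta$}.

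For each $\lambda\in Z_n(\alpha)\subset\C$, choose an isomorphism $E_\lambda\cong\C/(\Z\tau+\Z)$ with $\tau\in\mathcal F$, and choose the sign of $R$, so that
$$
R=\frac{k\tau+l}{n},\qquad 0\le k\le m,\quad l\in\Z/n .
$$
We again call $k$ the index of $\lambda$, and we call $(k,l)$ its \emph{position}.

At any place, we say that $\lambda$ is \emph{of the first kind} if $E_\lambda$ is uniformized as in (N2) and $T_1$ is represented by $u=-1$. At a finite place this means $|\lambda|<|16|$. At the complex place it means $T_1=1/2$, and then \eqref{eq:xi} and \eqref{eq:labels} hold for one choice of the sign of $q$.

\subsection{Positions of the caustics}

\begin{lemma}\label{lem:multiplicity}
At most $C$ elements of $Z_n(\alpha)$ have a given position.
\end{lemma}

\begin{proof}
There are six ways to assign $T_0$, $T_1$, $T_\lambda$ to the half-periods. Fix one of them, and let $e_0(\tau)$, $e_1(\tau)$ be the values of $\wp$ at $T_0$, $T_1$. The position determines $r,s\in[0,1)$ with $P=r\tau+s$, and $\tau$ determines $\lambda$. The number $\tau$ lies in the set
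$$
\Big\{\tau\in\mathcal F:\ \frac{\wp(r\tau+s;\tau)-e_0(\tau)}{e_1(\tau)-e_0(\tau)}=\alpha\Big\}.
$$
This set is finite, because each of its points gives an element of the finite set $Z_n(\alpha)$.

By Peterzil and Starchenko \cite{PS}, the function $\wp(r\tau+s;\tau)$, restricted to $\tau\in\mathcal F$ and $r,s\in[0,1)$, is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. So these sets form a definable family with parameters $r$, $s$, $\alpha$. The finite members of a definable family have bounded cardinality \cite[Ch.~3]{vdD}.
\end{proof}

\begin{lemma}\label{lem:cusp}
Every $\lambda\in Z_n(\alpha)$ of the first kind satisfies $\kappa y\le Cn$. For each $k\ge1$, the sum of $y$ over all $\lambda$ of the first kind with index $k$ is at most $Cn$.
\end{lemma}

\begin{proof}
We have $\alpha=\xi(u)$, where $u=-q\,\e(-(k\tau+l)/n)$. Here $|u|=|q|^{\kappa/n}$, so $|q|\le|u|<1$. Since $|q|<1/10$, formula \eqref{eq:xi} gives
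\begin{equation}\label{eq:near-cusp}
\alpha=\frac{-4u}{(1-u)^2}\Big(1-\frac qu\Big)^2\big(1+O(|q|)\big).
\end{equation}
As $|\alpha|\ge\theta$, it follows that $|u|\ge c$. This is the first assertion.

Now $|q/u|\le C|q|$, so \eqref{eq:near-cusp} yields $u+u^{-1}=2-4/\alpha+O(|q|)$. Let $u_0^{\pm1}$ be the roots of $u_0+u_0^{-1}=2-4/\alpha$. Then $u$ lies within $C|q|^{1/2}$ of one of them, and so $\arg u$ lies within $C|q|^{1/2}$ of $\pm\arg u_0$. On the other hand,
$$
\arg u\equiv\frac{\pi\kappa\re\tau}{n}-\frac{2\pi l}{n}\pmod\pi .
$$
Thus, for given $k$, the condition $y>Y$ leaves at most $C(\kappa+n\exp(-\pi Y/2))$ values of $l$. By Lemma \ref{lem:multiplicity}, the number of such $\lambda$ obeys a bound of the same form. Integrating this bound over $0\le Y\le Cn/\kappa$ gives the second assertion.
\end{proof}

\subsection{A large sieve inequality}

\begin{proposition}\label{prop:sieve}
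Let $T$ be one of $O$, $T_0$, $T_1$, $T_\lambda$. For every even real function $\nu\mapsto\gamma_\nu$ on $(\Z/n)^*$,
\begin{equation}\label{eq:sieve}
\sum_{\lambda\in Z_n(\alpha)}\Big|\sum_{\nu=1}^{n-1}\gamma_\nu\,\rho(\nu R+T)\Big|^2\le Cn^2\sum_{\nu=1}^{n-1}\gamma_\nu^2 .
\end{equation}
Moreover, $\big|\sum_{\nu=1}^{n-1}\rho(\nu R+T)\big|\le Cn$ for each $\lambda\in Z_n(\alpha)$.
\end{proposition}

\begin{proof}
Write $T=(\varepsilon\tau+\varepsilon')/2$ with $\varepsilon,\varepsilon'\in\{0,1\}$. It suffices to treat the $\lambda$ with given $\varepsilon$, $\varepsilon'$. Put $\|\gamma\|^2=\sum\gamma_\nu^2$ and $\gamma_0=0$.

Let first $k=0$. Then $\rho(\nu R+T)$ is $O(1)$ if $\varepsilon=1$, and it is $-\log|1\pm\e(\nu l/n)|+O(1)$ if $\varepsilon=0$. In either case $\sum_\nu\rho(\nu R+T)^2\le Cn$. By Lemma \ref{lem:multiplicity}, at most $Cn$ elements have index $0$. For these, both assertions follow from the Cauchy--Schwarz inequality.

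Let now $k\ge1$. For $X=r\tau+s$ with $r\notin\Z$, we have $\rho(X)=\rho^+(X)+\rho^+(-X)$, where
$$
\rho^+(X)=-\sum_{t\in r+\Z,\ t>0}\log|1-\e(t\tau+s)| .
$$
For $X=\nu R+T$, write $t=N/(2n)$. Then $N$ runs over the positive integers with $N\equiv\varepsilon\pmod2$ and $N\equiv2k\nu\pmod n$. Let $l'=l/(2k)\in\Z/n$. We obtain
$$
\e(t\tau+s)=(-1)^{\varepsilon'}w^N,\qquad w=\e\Big(\frac{\tau}{2n}+\frac{l'}{n}\Big).
$$
Since $\gamma$ is even, expanding the logarithms gives
$$
\sum_\nu\gamma_\nu\,\rho(\nu R+T)=2\re G_k(w),\qquad
G_k(w)=\sum_{\substack{N\ge1\\N\equiv\varepsilon\ (2)}}\ \sum_{d\ge1}\frac{(-1)^{d\varepsilon'}}{d}\,\gamma_{N/2k}\,w^{dN},
$$
where the subscript $N/2k$ is computed modulo $n$. The power series $G_k(w)=\sum_Mg_{k,M}w^M$ depends neither on $l$ nor on $\tau$.

Put $\sigma(M)=\sum_{d\mid M}1/d$, and recall that $\sum_{M\le X}\sigma(M)^2\le CX$. For $n\nmid N$, the map $k\mapsto N/2k$ is injective modulo $n$. Hence, by Minkowski's inequality,
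\begin{equation}\label{eq:coefficients}
\sum_{k=1}^m|g_{k,M}|^2\le\sigma(M)^2\|\gamma\|^2 .
\end{equation}

For $\tau\in\mathcal F$ we have $|w|\le\exp(-2/n)$, and $\arg w$ lies within $\pi/(2n)$ of $2\pi l'/n$. Let $r_0=\exp(-1/n)$, and let $I_{l'}$ be the arc of the unit circle of length $2\pi/n$ centered at $\e(l'/n)$. For every $\zeta\in I_{l'}$, the point $w/r_0$ lies in a non-tangential cone of fixed aperture with vertex $\zeta$. So $\sup_{\tau\in\mathcal F}|G_k(w)|$ is bounded on $I_{l'}$ by the non-tangential maximal function of $z\mapsto G_k(r_0z)$. The arcs $I_{l'}$ do not overlap, and the Hardy--Littlewood maximal theorem \cite[Ch.~II, \S3]{Garnett} gives
$$
\sum_{l\in\Z/n}\ \sup_{\tau\in\mathcal F}|G_k(w)|^2\le Cn\sum_M|g_{k,M}|^2\exp(-2M/n).
$$
By \eqref{eq:coefficients}, the sum of the right sides over $k$ is at most $Cn^2\|\gamma\|^2$. Together with Lemma \ref{lem:multiplicity}, this proves \eqref{eq:sieve}.

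For $\gamma\equiv1$ we have $|G_k(w)|\le\sum_M\sigma(M)\exp(-2M/n)\le Cn$, which is the last assertion.
\end{proof}

\section{Irreducibility of Cayley's polynomials}\label{sec:irreducible}

Irreducibility of $\Cay_n$ depends only on the ratio $a/b$, so we take $a>b$ to be coprime positive integers. Each number $A\in\{a,b,a-b\}$ is, up to sign, the numerator of one of the values \eqref{eq:six}, and that value satisfies $|\alpha|\ge A/a$.

\subsection{Galois orbits and divisors of the axes}\label{sec:divisors}

\begin{proposition}\label{prop:divisors}
Let $A\in\{a,b,a-b\}$ be odd, with $A\ge\theta a$. Let $n=2m+1$ be prime, and let $F$ be a Galois orbit over $\Q$ of caustics of period $n$. Write $|F|=\delta m(m+1)$. Then there are divisors $d_1,\dots,d_m$ of $A$ with the following properties.
\begin{itemize}
\item[(a)] There are $\eta_k\ge0$ with $\sum_{k=1}^m\eta_k^2\le C\delta m$ and $|\log d_k-\delta\log A|\le C+\eta_k$.
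\item[(b)] If a prime $p$ divides $A$ exactly once, then
$$
0\le|F|-\sum_{k:\ p\mid d_k}(n-2k)\le\frac{|F|}{\log p}\Big(\frac{\log A}{m+1}+C\Big).
$$
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\alpha$ with numerator $\pm A$, and regard $F$ as a subset of $Z_n(\alpha)$. Note that $\delta\le1$ by Lemma \ref{lem:cayley}.

\smallskip
\emph{The divisors.} If a finite place carries an element of the first kind, then $|\alpha|<|4|$ by Lemma \ref{lem:tate}(a), since $n$ is odd. So that place divides $A$.

Conversely, let $p\mid A$ and $e_p=v_p(A)$. Then $p$ is odd, and by Lemma \ref{lem:all-degenerate} all elements of $F$ are of the first kind at $p$. By Lemma \ref{lem:tate}(a), those of index $k$ have
$$
v_p(\lambda)=v_p(q)=\frac{ne_p}{\kappa},\qquad 0\le k\le m .
$$
Let $N_p(k)$ be their number. They form a set stable under the Galois group of $\Q_p$, so the sum of their valuations is an integer. For $k\ge1$, the integers $\kappa$ and $n$ are coprime, so $e_pN_p(k)/\kappa$ is an integer. It is at most $e_p$, by Lemma \ref{lem:tate}(b). Hence
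$$
d_k=\prod_{p\mid A}p^{\,e_pN_p(k)/\kappa},\qquad1\le k\le m,
$$
is a divisor of $A$.

Now add up $\log|1/q|$ over all places and all $\lambda\in F$ of the first kind with index $k$. Call the result $nW_k$ for $k\ge1$, and $M$ for $k=0$. Then
\begin{equation}\label{eq:masses}
W_k=\log d_k+w_k,\qquad M=\sum_{p\mid A}N_p(0)\,e_p\log p+M_\infty,
\end{equation}
where $w_k\ge0$ and $M_\infty\ge0$ come from the complex place. By Lemma \ref{lem:cusp},
\begin{equation}\label{eq:arch}
w_k\le C,\qquad M_\infty+\sum_{k=1}^m\kappa w_k\le C|F| .
\end{equation}
For each $p\mid A$ we have $\sum_{k=0}^mN_p(k)=|F|$. Multiplying by $e_p\log p$, adding over $p$, and using \eqref{eq:arch}, we get
\begin{equation}\label{eq:count}
M+\sum_{k=1}^m\kappa W_k=|F|\log A+O(|F|).
\end{equation}

\smallskip
\emph{The product formula.} Put
$$
\Phi(X)=\Lambda(X)+\Lambda(X+T_1)-\Lambda(X+T_0)-\Lambda(X+T_\lambda).
$$
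By (N1), for $1\le\nu\le n-1$ the sum of $\Phi(\nu R)$ over all places and all $\lambda\in F$ vanishes. We split each $\Lambda$ as in (N2).

If $\lambda$ is of the first kind, then $r(T_1)=0$ and $r(T_0)=r(T_\lambda)=1/2$. The terms containing $\B$ add up to $2\log|1/q|\,V(\nu k/n)$, where
$$
V(r)=\B(r)-\B\big(r+\tfrac12\big)=\frac14-\|r\|=\frac2{\pi^2}\sum_{d\ge1\text{ odd}}\frac{\cos2\pi dr}{d^2}.
$$
If $\lambda$ is not of the first kind, these terms are absent, or they cancel in pairs because $r(T_0)=0$ or $r(T_\lambda)=0$.

At a finite place, $\rho$ vanishes at the three points of order $2n$, by (N3). The term $\rho(\nu R)$ vanishes unless $p=n$, and then it is independent of $\nu$ and at most $1$. So the finite places contribute a number $\beta\in[0,|F|]$ independent of $\nu$.

Let $S(\nu)$ be the total contribution of the terms $\rho$ at the complex place. We have obtained
\begin{equation}\label{eq:identity}
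2n\sum_{k=1}^mW_kV\Big(\frac{\nu k}n\Big)+\frac M2+S(\nu)+\beta=0,\qquad1\le\nu\le n-1 .
\end{equation}

The function $S$ is even. Apply Proposition \ref{prop:sieve} with $\gamma=S$, and the Cauchy--Schwarz inequality in the sum over $F$. This gives $\|S\|^2\le Cn|F|^{1/2}\|S\|$. Writing $\bar S$ for the mean of $S$, and using also the last assertion of that proposition, we have
\begin{equation}\label{eq:S}
\|S\|^2\le Cn^2|F|,\qquad|\bar S|\le C|F| .
\end{equation}

\smallskip
\emph{Inversion.} Let $\bar W$ be the mean of $W_1,\dots,W_m$, and $f_k=W_k-\bar W$. The mean of $V(x/n)$ over the non-zero residues $x$ is $-1/(4n)$. Hence the mean of \eqref{eq:identity} over $\nu$ gives
\begin{equation}\label{eq:M}
M=m\bar W+O(|F|),
\end{equation}
and subtracting the mean from \eqref{eq:identity} gives
\begin{equation}\label{eq:centered}
2n\sum_{k=1}^mf_kV\Big(\frac{\nu k}n\Big)=\bar S-S(\nu).
\end{equation}

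Put $\hat f(\nu)=\sum_kf_k\cos(2\pi\nu k/n)$. Then $\hat f(0)=0$ and $\|\hat f\|^2=\frac n2\sum_kf_k^2$. The sum in \eqref{eq:centered} equals $\frac2{\pi^2}\sum_{d\text{ odd}}\hat f(d\nu)/d^2$. Each function $\nu\mapsto\hat f(d\nu)$ has norm $\|\hat f\|$ or $0$, and $\sum_{d\ge3\text{ odd}}d^{-2}<1/4$. So the term $d=1$ dominates, and the norm of the sum is at least $c\|\hat f\|$. By \eqref{eq:S} and \eqref{eq:centered},
\begin{equation}\label{eq:variance}
\sum_{k=1}^mf_k^2\le C\,\frac{|F|}n\le C\delta m .
\end{equation}

Since $\sum_{k=1}^m\kappa=m^2$, substituting \eqref{eq:M} in \eqref{eq:count} gives
$$
m(m+1)\bar W+\sum_{k=1}^m\kappa f_k=|F|\log A+O(|F|).
$$
By \eqref{eq:variance}, $|\sum\kappa f_k|\le Cm^2\sqrt\delta$. Therefore
\begin{equation}\label{eq:mean}
\bar W=\delta\log A+O\big(\sqrt\delta\big).
\end{equation}
Part (a), with $\eta_k=|f_k|$, follows from \eqref{eq:masses}, \eqref{eq:arch}, \eqref{eq:variance} and \eqref{eq:mean}.

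If $e_p=1$ and $k\ge1$, then $N_p(k)$ equals $\kappa$ when $p\mid d_k$, and $0$ otherwise. So the middle expression in (b) is $N_p(0)$. By \eqref{eq:masses}, \eqref{eq:M}, \eqref{eq:mean} and the inequality $m\sqrt\delta\le|F|^{1/2}\le|F|$,
$$
N_p(0)\log p\le M\le|F|\Big(\frac{\log A}{m+1}+C\Big).
$$
This proves (b).
\end{proof}

\begin{corollary}\label{cor:two-divisors}
There is $C_1=C_1(\theta)$ with the following property. In the setting of Proposition \ref{prop:divisors}, let $m\ge2$, and let $p$ be a prime that divides $A$ exactly once, with
\begin{equation}\label{eq:p-large}
\log p\ge\frac{3\log A}{2(m+1)}+C_1 .
\end{equation}
Then $A$ has a divisor $d$ with $p\mid d$ and $|\log d-\delta\log A|\le C_1$. If $\delta\le1/2$, it also has a divisor $d'$ with $p\nmid d'$ and $|\log d'-\delta\log A|\le C_1$.
\end{corollary}

\begin{proof}
By (b) and \eqref{eq:p-large}, the sum of $n-2k$ over the $k$ with $p\mid d_k$ is at least $|F|/3$. So there are at least $|F|/(3n)\ge\delta m/6$ such $k$. By (a), one of them has $\eta_k\le C$, and we take $d=d_k$.

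If $\delta\le1/2$, the sum of $n-2k$ over the remaining $k$ is at least $m^2-m(m+1)/2\ge m^2/4$. So at least $m/10$ indices remain, and one of them has $\eta_k\le C$.
\end{proof}

\subsection{Ellipses with a large prime}

\begin{theorem}\label{th:large-prime}
There is an absolute constant $C_0$ with the following property. Let $a>b$ be coprime positive integers. Suppose that one of the numbers $a$, $b$, $a-b$ is odd, is at least $a/2$, and has a prime factor larger than $C_0\sqrt a$. Then, for every odd prime $n$, Cayley's polynomial $\Cay_n$ is irreducible over $\Q$. In particular, there are exactly $(n^2-1)/4$ caustics of period $n$, and they are all Galois conjugate.
\end{theorem}

\begin{proof}
Let $A$ be the given number and $p$ the given prime, and take $\theta=1/2$. We may assume $C_0\ge1$, so that $p$ divides $A$ exactly once. Let $F$ be any Galois orbit of caustics of period $n$.

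If $m\ge2$ and $C_0$ is large, then \eqref{eq:p-large} holds. Corollary \ref{cor:two-divisors} gives $\log p\le\delta\log A+C_1$. If $m=1$, the upper bound in Proposition \ref{prop:divisors}(b) is less than $|F|$. Hence $p\mid d_1$, and part (a) gives an inequality of the same form.

For large $C_0$ we conclude that $\delta>1/2$. By Lemma \ref{lem:cayley}, every irreducible factor of $\Cay_n$ thus has more than half of the degree of $\Cay_n$. So $\Cay_n$ is irreducible.
\end{proof}

The theorem applies when $a$ is a large prime and $b<a$ is arbitrary. It also applies to the nearly circular tables $a=b+1$, where $b$ is a large prime.

\subsection{Almost all ellipses}

To dispense with a dominant prime, we apply Corollary \ref{cor:two-divisors} to two of the numbers $a$, $b$, $a-b$ with the same $\delta$. The next lemma is proved by the device that Erd\H os used for the multiplication table, see \cite[Ch.~2]{HT}. We write $\Omega(A)$ for the number of prime factors of $A$, counted with multiplicity.

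\begin{lemma}\label{lem:anatomy}
Fix $\theta>0$ and $C_2>0$, and put $h=\log H$. For an integer $s$ with $0\le s\le h/2+1$, let $\mathcal A_s$ be the set of positive integers $A\le H$ such that $\Omega(A)\le1.05\log h$ and $A$ has divisors $d$, $d'$ with
$$
|\log d-s|\le C_2,\qquad|\log d'-s|\le C_2,\qquad d/\gcd(d,d')\ge H^\theta .
$$
Then $\sum_s|\mathcal A_s|^2=o(H^2)$ as $H\to\infty$.
\end{lemma}

\begin{proof}
Implied constants depend on $\theta$ and $C_2$. Write $g=\gcd(d,d')$, $d=gu$, $d'=gu'$ and $A=guu'w$. The condition on $\Omega(A)$ gives
$$
|\mathcal A_s|\le h^{1.05\log4}\sum_{g,u,u',w}4^{-\Omega(g)-\Omega(u)-\Omega(u')-\Omega(w)} .
$$
We use the standard bound $\sum_{x\le X}4^{-\Omega(x)}\ll X(\log2X)^{-3/4}$ for $X\ge1$, see \cite[Ch.~0]{HT}.

Consider the terms with $i\le\log g<i+1$. In them $u$ and $u'$ are of order $\exp(s-i)\gg H^\theta$, and $w\ll\exp(h-2s+i)$. Their sum is
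$$
\ll H\,h^{-3/2}(1+i)^{-3/4}(3+h-2s+i)^{-3/4}.
$$
Summing over $i\ge0$ and using $1.05\log4<1.46$, we get
$$
|\mathcal A_s|\ll H\,h^{-0.04}(3+h-2s)^{-1/2}.
$$
Hence $\sum_s|\mathcal A_s|^2\ll H^2h^{-0.08}\log h$.
\end{proof}

\begin{theorem}\label{th:almost-all}
For all but $o(H^2)$ pairs of coprime integers $0<b<a\le H$, Cayley's polynomials $\Cay_n$ of all odd prime periods $n$ are irreducible over $\Q$.
\end{theorem}

\begin{proof}
Fix a small $\theta>0$. Exactly two of the numbers $a$, $b$, $a-b$ are odd. Call them $A$ and $A'$. They determine $(a,b)$ up to a bounded number of choices.

We first discard the pairs for which $A$ or $A'$ has one of the following properties:
\begin{itemize}
\item it is smaller than $\theta H$;
\item it has no prime factor $p\ge H^\theta$;
\item it is divisible by the square of a prime $p\ge H^\theta$;
\item it has more than $1.05\log\log H$ prime factors, counted with multiplicity.
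\end{itemize}
The first property removes $O(\theta H^2)$ pairs. The second removes $O(\theta H^2)+o(H^2)$ pairs, since the primes below $H^\theta$ contribute $H(\theta\log H+O(1))$ to $\sum_{A\le H}\log A$. The last two remove $o(H^2)$ pairs, the fourth by the Hardy--Ramanujan theorem. The constants in $O(\theta H^2)$ are absolute.

The leading coefficient of $\Cay_n$ does not depend on $a$ and $b$, and $\Cay_n$ has an irreducible specialization by Theorem \ref{th:large-prime}. So each $\Cay_n$, normalized by $b=1$, is irreducible over the field $\Q(a)$ of rational functions. By Hilbert's irreducibility theorem in its counting form \cite[\S9.7]{Serre}, we may discard $o(H^2)$ further pairs, so that $\Cay_n$ is irreducible for the finitely many primes $n=2m+1$ with $m\le3/\theta$.

Suppose that for a remaining pair some $\Cay_n$ is reducible. Then $m>3/\theta$, and there is an orbit $F$ with $\delta\le1/2$. Choose a prime $p\ge H^\theta$ dividing $A$. For large $H$ it satisfies \eqref{eq:p-large}, so Corollary \ref{cor:two-divisors} provides divisors $d$, $d'$ of $A$. The quotient $d/\gcd(d,d')$ is divisible by $p$.

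Let $s$ be the integer nearest to $\delta\log H$. Since $\theta H\le A\le H$, we get $A\in\mathcal A_s$, with $C_2$ depending only on $\theta$. The same argument, applied to the same orbit $F$, gives $A'\in\mathcal A_s$ with the same $s$. By Lemma \ref{lem:anatomy} there are only $o(H^2)$ such pairs.

The exceptional pairs thus have upper density $O(\theta)$, and $\theta$ was arbitrary.
\end{proof}

\section{Small periods: $n=3,5$}\label{sec:examples}

\begin{example}
For $n=3$, the equation of the caustics found in \cite{DR} is
$$
(a-b)^2\mu^2+2ab(a+b)\mu-3a^2b^2=0 .
$$
It is reducible exactly when $a^2-ab+b^2$ is a square, as for $(a,b)=(8,3)$. There are infinitely many such ratios, so Theorem \ref{th:almost-all} does have exceptions.
\end{example}

\begin{example}
Let a prime $p>7$ divide $a-b$ exactly once. In the sextic for $n=5$ given in \cite{DR}, the coefficients of $\mu^6,\mu^5,\dots,1$ have the $p$-adic valuations $6,2,2,2,0,0,0$. By the Newton polygon, the roots have the valuations $0$ (twice), $-2/3$ (three times) and $-4$ (once). The numbers $(a-b)/(a-\mu)$, which form $Z_5((a-b)/a)$, then have the valuations $1$, $5/3$ and $5$. These are the values $n/\kappa$ for $\kappa=5,3,1$ predicted by Lemma \ref{lem:tate}.
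\end{example}

\begin{remark}\label{rem:open}
We have not computed the constant $C_0$. Theorem \ref{th:radicals} does not apply to the ellipse $a=2b$, whose confocal family degenerates only at the prime $2$. For composite $n$, the integrality of $e_pN_p(k)/\kappa$ can fail when $\gcd(\kappa,n)>1$, and our proof of irreducibility does not extend. It is natural to expect that, for each rational ellipse, $\Cay_n$ is irreducible with full symmetric Galois group for all sufficiently large primes $n$. This remains unproved.
\end{remark}

\begin{thebibliography}{DWY16}
\addcontentsline{toc}{section}{References}

\bibitem[BP11]{BP} Yu.~Bilu, P.~Parent, \emph{Serre's uniformity problem in the split Cartan case}, Ann. of Math. \textbf{173} (2011), 569--584.

\bibitem[Bom83]{Bombieri} E.~Bombieri, \emph{On Weil's ``th\'eor\`eme de d\'ecomposition''}, Amer. J. Math. \textbf{105} (1983), 295--308.

\bibitem[Cay53]{Cayley} A.~Cayley, \emph{Note on the porism of the in-and-circumscribed polygon}, Philos. Mag. \textbf{6} (1853), 99--102.

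\bibitem[CZ23]{CZ} P.~Corvaja, U.~Zannier, \emph{Finiteness theorems on elliptical billiards and a variant of the dynamical Mordell--Lang conjecture}, Proc. London Math. Soc. \textbf{127} (2023).

\bibitem[Dav97]{David} S.~David, \emph{Points de petite hauteur sur les courbes elliptiques}, J. Number Theory \textbf{64} (1997), 104--129.

\bibitem[DWY16]{DWY} L.~DeMarco, X.~Wang, H.~Ye, \emph{Torsion points and the Latt\`es family}, Amer. J. Math. \textbf{138} (2016), 697--732.

\bibitem[DR18a]{DRell} V.~Dragovi\'c, M.~Radnovi\'c, \emph{Periodic ellipsoidal billiard trajectories and extremal polynomials}, arXiv:1804.02515.

\bibitem[DR18b]{DR} V.~Dragovi\'c, M.~Radnovi\'c, \emph{Caustics of Poncelet polygons and classical extremal polynomials}, arXiv:1812.02907.

\bibitem[vdD98]{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[Duk97]{Duke} W.~Duke, \emph{Elliptic curves with no exceptional primes}, C. R. Acad. Sci. Paris S\'er. I \textbf{325} (1997), 813--818.

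\bibitem[Fie21]{Fierobe} C.~Fierobe, \emph{Complex caustics of the elliptic billiard}, Arnold Math. J. \textbf{7} (2021), 1--30.

\bibitem[Gar81]{Garnett} J.~B.~Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem[HT88]{HT} R.~R.~Hall, G.~Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem[HS99]{HS} M.~Hindry, J.~H.~Silverman, \emph{Sur le nombre de points de torsion rationnels sur une courbe elliptique}, C. R. Acad. Sci. Paris S\'er. I \textbf{329} (1999), 97--100.

\bibitem[KL81]{KL} D.~Kubert, S.~Lang, \emph{Modular units}, Springer, 1981.

\bibitem[Lan88]{Lang} S.~Lang, \emph{Introduction to Arakelov theory}, Springer, 1988.

\bibitem[MZ10]{MZ} D.~Masser, U.~Zannier, \emph{Torsion anomalous points and families of elliptic curves}, Amer. J. Math. \textbf{132} (2010), 1677--1691.

\bibitem[PS04]{PS} Y.~Peterzil, S.~Starchenko, \emph{Uniform definability of the Weierstrass $\wp$ functions and generalized tori of dimension one}, Selecta Math. \textbf{10} (2004), 525--550.

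\bibitem[Ser89]{Serre} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[Sil83]{SilSpec} J.~H.~Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem[Sil86]{SilAEC} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, Springer, 1986.

\bibitem[Sil94]{SilAdv} J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem[Sto17]{Stoll} M.~Stoll, \emph{Simultaneous torsion in the Legendre family}, Exp. Math. \textbf{26} (2017), 446--459.

\end{thebibliography}
\end{document}
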